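# The Optimal Sample Complexity of Robust Generalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner generalizes robustly if no query computed from its output overfits the training sample. Cummings, Ligett, Nissim, Roth and Wu proved that every class of VC dimension $d$ has a proper learner with accuracy and robust generalization error $\tilde O(\sqrt{d/n})$. We determine the worst-case sample complexity of this problem up to absolute constants, in all five parameters, in both the realizable and the agnostic setting. In the realizable setting the dependence on the dimension improves quadratically: the rate is $O\big(d\log(n/d)/n+\sqrt{\log(1/\delta)/n}\big)$. In the agnostic setting the rate is $O\big(\sqrt{(d+\log(1/\delta))/n}\big)$.

## 1. Introduction

### 1.1 Definitions

Let $H\subseteq\{0,1\}^X$, let $D$ be a distribution on $\mathcal Z=X\times\{0,1\}$, and put $\operatorname{err}(h)=\Pr_D[h(x)\ne y]$. A *proper learner* is a randomized map $M:\mathcal Z^n\to H$. It is *$(\alpha,\beta)$-accurate* if, for $S\sim D^n$,
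$$\Pr\Big[\operatorname{err}(M(S))>\inf_{h\in H}\operatorname{err}(h)+\alpha\Big]\le\beta .$$
In the *agnostic* setting this is required for every $D$. In the *realizable* setting it is required when some $h\in H$ has error zero.

For a sample $S=(z_1,\dots,z_n)$ and a query $q:\mathcal Z\to[0,1]$, write $Dq=\mathbb E_Dq$ and
$$\Delta_S(q)=\sum_{i=1}^n\big(q(z_i)-Dq\big).$$
An *adversary* is a randomized map, possibly depending on $D$, that turns the output $M(S)$ into a query $q$. Following [CLNRW16], $M$ is *$(\varepsilon,\delta)$-robustly generalizing* (RG) if, for every $D$ and every adversary,
$$\Pr\big[|\Delta_S(q)|>\varepsilon n\big]\le\delta .$$

The original definition uses Boolean queries. Our upper bounds hold for $[0,1]$-valued queries, and our lower bounds assume RG only for Boolean ones. The original definition also splits $\delta$ between the sample and the coins. By Markov's inequality this amounts at most to replacing $\delta$ by $\delta^2/4$, which affects only constants.

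We make the standard measurability assumption that every member of $H$ is a pointwise limit of members of a fixed countable subclass. This is automatic when $X$ is countable. The subclass has the same patterns on finite sets and the same infimum error, so we take $H$ countable and fix an enumeration of it.

Logarithms are natural, $\lesssim$ hides absolute constants, and throughout $d\ge1$ and $\alpha,\beta,\varepsilon,\delta\in(0,1/100)$.

### 1.2 Previous results

In this summary, sample sizes are given for constant $\beta$ and $\delta$.

* **Compression.** Cummings et al. [CLNRW16] obtain $\alpha=\varepsilon=O(\sqrt{k\log(n/\delta)/n})$ from a compression scheme of size $k$. Their main theorem takes $k=O(d\log n\,(\log\log n+\log d))$ from [DMY16]. There are now schemes whose size does not depend on $n$ [MY16, C+26, Ch26]. Since $k=\Omega(d)$ is necessary, none of them can bring this bound below $\sqrt{d/n}$.

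* **Canonical tie-breaking.** Steinke and Zakynthinou [SZ20] show that an empirical risk minimizer (ERM) that breaks ties by a fixed order has conditional mutual information (CMI) $O(d\log n)$. Their counting argument gives RG with $O(d\log(1/\varepsilon)/\varepsilon^2)$ examples; see Corollary 4. Hanneke and Wang [HW26] achieve *evaluated* CMI $O(d)$ with an improper learner. That quantity concerns the losses of the output, not its post-processings.

* **Stability.** Dagan and Feldman [DF20] give an $\varepsilon$-uniformly stable agnostic learner with $O\big(d/\alpha^2+d\log(1/\alpha)/(\alpha\varepsilon)\big)$ examples. Their argument controls the law of the output in total variation, so it also gives robust generalization in expectation. They prove that uniform stability requires $\Omega(d/(\alpha\varepsilon))$ examples, even in the realizable setting.

At $\alpha=\varepsilon$, the best of these bounds is $O(d\log(1/\varepsilon)/\varepsilon^2)$ in both settings.

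### 1.3 New results

Let $n^{\rm re}_H$ and $n^{\rm ag}_H$ be the least $n$ for which $H$ has a proper, $(\alpha,\beta)$-accurate, $(\varepsilon,\delta)$-RG learner in the realizable and the agnostic setting respectively.

**Theorem 1 (realizable).**
$$\sup_{\operatorname{VC}(H)\le d}n^{\rm re}_H=\Theta\left(\frac{d\log(1/\alpha)+\log(1/\beta)}{\alpha}+\frac{d\log(1/\varepsilon)}{\varepsilon\,\log(2+\alpha/\varepsilon)}+\frac{\log(1/\delta)}{\varepsilon^2}\right).$$

**Theorem 2 (agnostic).** For every class $H$ of VC dimension $d$,
$$n^{\rm ag}_H=\Theta\left(\frac{d+\log(1/\beta)}{\alpha^2}+\frac{d}{\alpha\varepsilon}+\frac{\log(1/\delta)}{\varepsilon^2}\right).$$
The lower bound also holds for improper learners.

In both theorems the learners exist for every $n$ above the bound, and they are RG under all distributions.

The main theorem of [CLNRW16] is the case $\alpha=\varepsilon$, $\beta=\delta$. There the two theorems give
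$$\Theta\left(\frac{d\log(1/\varepsilon)}{\varepsilon}+\frac{\log(1/\delta)}{\varepsilon^2}\right)\qquad\text{and}\qquad\Theta\left(\frac{d+\log(1/\delta)}{\varepsilon^2}\right).$$
Each is the cost of ordinary proper learning plus the cost of estimating one fixed query. The first is polynomially smaller than the previous bounds, and it lies below the lower bound for uniform stability. When $\varepsilon\le\alpha^2$, the whole dependence on $d$ in Theorem 1 is $\Theta(d/\varepsilon)$.

## 2. Standard tools

We use four known results.

**(F1) Sauer's lemma.** If $\operatorname{VC}(H)\le v\le m$, then $H$ has at most $(em/v)^v$ patterns on $m$ points.

**(F2) Edge density [HLW94].** If $V\subseteq\{0,1\}^m$ has VC dimension at most $d$, then at most $d|V|$ unordered pairs in $V$ are at Hamming distance one.

**(F3) Relative approximation [LLS01; see also HS11].** Let $F$ be a Boolean class of VC dimension at most $v$, and let $\nu,\eta\in(0,1/2]$ and $t\ge1$. Let $\hat D$ be the empirical distribution of at least $C_0(v\log(1/\nu)+t)/(\eta^2\nu)$ examples, where $C_0$ is an absolute constant. With probability at least $1-e^{-t}$,
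$$|\hat Df-Df|\le\eta\max(Df,\nu)\quad\text{for all }f\in F.$$

**(F4) Lower bounds for accuracy alone.** Agnostic learning of any class of VC dimension $d$ requires $\Omega((d+\log(1/\beta))/\alpha^2)$ examples [AB99]. For some class of VC dimension $d$, proper realizable learning requires $\Omega((d\log(1/\alpha)+\log(1/\beta))/\alpha)$ examples [BHMZ20].

Samples are indexed collections, so repeated examples are counted separately. Let $k_S(h)$ be the number of mistakes of $h$ on $S$. Following [SZ20], let $R(S)$ contain, for each pattern of $H$ on $S$, the first hypothesis with that pattern. Then
$$S\subseteq T\ \Longrightarrow\ R(S)\subseteq R(T).\tag{1}$$
The *first ERM* on $S$ is the first hypothesis minimizing $k_S$. It belongs to $R(S)$.

## 3. A transfer lemma

Let $M$ be a mechanism with countable range. Draw $S,S'\sim D^n$ independently. For $J\subseteq[n]$, let $S^J$ be $S$ with $z_i$ replaced by $z_i'$ for $i\in J$. Let $I\subseteq[n]$ contain each index independently with probability $p$, and define
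$$K_p=\mathbb E_{S,S',I}\ \sum_o\ \max_{J\subseteq I}\ \Pr_M[M(S^J)=o].$$
This is a local version of maximal leakage [EGI19], in which only a $p$-fraction of the sample may vary.

**Lemma 3.** For $0<p\le1/2$, $x>0$ and every adversary,
$$\Pr[|\Delta_S(q)|>x]\le2K_p\,e^{-px+p^2n}.$$

*Proof.* Fix the adversary's coins. Each output $o$ then determines a query $q_o$, with mean $\mu_o$.

For a fixed $o$, form $J_o$ by keeping each $i\in I$ independently with probability $q_o(z_i')(1-q_o(z_i))$. The coordinates of $S^{J_o}$ are independent, and each has density
$$1-p\mu_o(1-q_o(z))+p\,q_o(z)(1-\mu_o)=1+p(q_o(z)-\mu_o)$$
with respect to $D$. Hence
$$\mathbb E\Big[\Pr_M[M(S)=o]\prod_i\big(1+p(q_o(z_i)-\mu_o)\big)\Big]=\mathbb E\Pr_M[M(S^{J_o})=o]\le\mathbb E\max_{J\subseteq I}\Pr_M[M(S^J)=o].$$
Sum over $o$ and use $1+u\ge e^{u-u^2}$ for $|u|\le1/2$. This gives $\mathbb E\,e^{p\Delta_S(q)-p^2n}\le K_p$. Markov's inequality bounds the upper tail. For the lower tail, replace $q$ by $1-q$. ∎

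**Corollary 4.** Suppose that for all $S,S'$, the possible outputs of $M(S^J)$, over all $J\subseteq[n]$, number at most $K$. Then
$$\Pr[|\Delta_S(q)|>x]\le2Ke^{-x^2/(4n)}.$$
For the first ERM over a class of VC dimension at most $v\le n$, one can take $K=(2en/v)^v$.

*Proof.* The claim is trivial for $x\ge n$. Otherwise take $p=x/(2n)$ and note that $K_p\le K$. The first ERM on $S^J$ lies in $R(S\cup S')$ by (1), so (F1) gives the last statement. ∎

## 4. The realizable upper bound

For an integer $L\ge1$, put
$$w(k)=\binom{k+L}{L}^{-1},\qquad Z(S)=\sum_{h\in R(S)}w(k_S(h)).$$
The **sampler** $G_L$ outputs $h\in R(S)$ with probability $w(k_S(h))/Z(S)$.

This is a variant of the exponential mechanism over a data-dependent cover, as used in [DF20]. Here the cover depends on the whole sample and the weights decay polynomially. Different polynomial weights, namely truncated powers, are used in [Zh26] for replicable learning of finite classes.

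The function $w$ is decreasing, $w(0)=1$, and
$$k\,\big(w(k-1)-w(k)\big)=L\,w(k)\quad(k\ge1),\qquad w(k)\le(1+k/L)^{-L}.\tag{2}$$

**Proposition 5.** If $\operatorname{VC}(H)\le d$ and $L+d\le\varepsilon n/64$, then $G_L$ is $(\varepsilon,\,4e^{-\varepsilon^2n/8})$-RG.

*Proof.* Put $\Lambda=L+d$ and $p=\varepsilon/4$. We bound $K_p$.

**Step 1: one bound for all intermediate samples.** Fix a sample $T$. For $B\subseteq T$, define
$$\Phi(B)=\sum_{h\in R(T)}w(k_B(h)),\qquad\Psi(B)=\sum_{\pi\in H|_B}W_B(\pi),\qquad W_B(\pi)=\max_{h:\,h|_B=\pi}w(k_T(h)).$$
Note that $\Phi(T)=\Psi(T)=Z(T)$.

Let $B\subseteq A\subseteq T$. For each $\pi\in H|_B$ choose a maximizer $h_\pi$ in the definition of $W_B(\pi)$. These hypotheses have distinct patterns on $A$, and $w(k_A(h_\pi))\ge w(k_T(h_\pi))$. Thus $Z(A)\ge\Psi(B)$. Also $R(A)\subseteq R(T)$ and $w(k_A(h))\le w(k_B(h))$. Therefore
$$\sum_h\ \max_{A:\,B\subseteq A\subseteq T}\Pr[G_L(A)=h]\le\frac{\Phi(B)}{\Psi(B)}.\tag{3}$$

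**Step 2: deleting one example.** For $i\in B$, write
$$\Phi(B-i)=(1+a_i)\Phi(B),\qquad\Psi(B-i)=(1-b_i)\Psi(B).$$
Clearly $a_i\ge0$. A hypothesis with $k\ge1$ mistakes on $B$ gains weight $w(k-1)-w(k)$ under exactly $k$ of the deletions. So (2) gives $\sum_ia_i\le L$.

Join two patterns in $H|_B$ by an *$i$-edge* if they differ only at $i$. Deleting $i$ merges the endpoints of each $i$-edge and keeps the larger weight. Thus
$$b_i\Psi(B)=\sum_{i\text{-edges }\{\pi,\pi'\}}\min\big(W_B(\pi),W_B(\pi')\big).$$
The $i$-edges form a matching, so $0\le b_i\le1/2$. Apply (F2) to the level sets $V_s=\{\pi:W_B(\pi)>s\}$:
$$\sum_ib_i\Psi(B)=\int_0^\infty\#\{\text{edges within }V_s\}\,ds\le d\int_0^\infty|V_s|\,ds=d\,\Psi(B).$$
Since $(1+a_i)/(1-b_i)\le1+2a_i+2b_i$, a uniformly random $i\in B$ satisfies
$$\mathbb E_i\,\frac{\Phi(B-i)}{\Psi(B-i)}\le\Big(1+\frac{2\Lambda}{|B|}\Big)\frac{\Phi(B)}{\Psi(B)}.\tag{4}$$

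**Step 3: iteration.** Condition on $I$ and let $r=|I|$. Let $T$ consist of $S$ and the $z_i'$ with $i\in I$. Let $B$ consist of the $z_i$ with $i\notin I$. Then $B\subseteq S^J\subseteq T$ for all $J\subseteq I$, so (3) bounds the sum defining $K_p$.

The $n+r$ entries of $T$ are i.i.d. In computing $\mathbb E[\Phi(B)/\Psi(B)]$, we may therefore generate $B$ from $T$ by $2r$ successive uniformly random deletions. If $r\le n/2$, then (4) bounds this expectation by
$$(1+4\Lambda/n)^{2r}\le e^{8\Lambda r/n}.$$
If $r>n/2$, we instead bound the sum defining $K_p$ by the number of sets $J$, which is $2^r\le4^r2^{-n/2}$.

Now $r\sim\operatorname{Bin}(n,p)$, with $8\Lambda/n\le1$ and $p\le1/8$. Hence
$$K_p\le\exp\big(np(e^{8\Lambda/n}-1)\big)+(1+3p)^n2^{-n/2}\le e^{16p\Lambda}+1\le2e^{p\varepsilon n/4}.$$
Lemma 3 with $x=\varepsilon n$ gives failure probability at most $4e^{-p\varepsilon n/2}=4e^{-\varepsilon^2n/8}$. ∎

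**Proof of the upper bound in Theorem 1.** Let $n$ be at least a sufficiently large constant times the stated expression. Apply (F3) to the loss class with $\nu=\alpha$ and $\eta=1/2$. With probability at least $1-\beta$, every $h$ with $k_S(h)\le\alpha n/2$ has error at most $\alpha$. So it suffices to give an RG learner that makes at most $\alpha n/2$ mistakes on every realizable sample.

Put $s=d\log(2en/d)$. If $s\le\log(1/\delta)$, use the first ERM. By Corollary 4 its RG failure probability is at most $2e^{s-\varepsilon^2n/4}\le\delta$.

Otherwise put
$$\gamma=\min(\alpha,\varepsilon),\qquad\lambda=\log(2+\alpha/\varepsilon),\qquad L=\lfloor\gamma n/128\rfloor.$$
Draw $h\sim G_L(S)$. If $S$ is realizable and $k_S(h)>\alpha n/2$, replace $h$ by a consistent hypothesis. Output $h$. The mistake requirement holds by construction.

We check the parameters. Our assumption on $n$ gives
$$n/d\ge x_0:=\frac{C\log(1/\gamma)}{\gamma\lambda},$$
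with $C$ as large a constant as we wish. Since $1/2\le\lambda\le2\log(1/\gamma)$, we have $C/(2\gamma)\le x_0\le2C/\gamma^2$. In particular $L+d\le\varepsilon n/64$ and $L\ge\gamma n/256$. As $x/\log(2ex)$ is increasing for $x\ge1$,
$$\frac{L\lambda}{s}\ge\frac{\gamma\lambda x_0}{256\log(2ex_0)}\ge\frac{C\log(1/\gamma)}{256\log(4eC/\gamma^2)}\ge3 .$$

On a realizable sample, $Z(S)\ge1$ and $|R(S)|\le e^s$. By (2), the probability of a replacement is at most
$$e^s\Big(1+\frac{\alpha n}{2L}\Big)^{-L}\le e^s(1+64\alpha/\gamma)^{-L}\le e^{s-L\lambda}\le e^{-2s}\le\delta/2 .$$
On other samples there is no replacement. By Proposition 5, for every $D$ the RG failure probability is at most $\delta/2+4e^{-\varepsilon^2n/8}\le\delta$. ∎

## 5. The agnostic upper bound

The learner carries out chaining on disjoint blocks of data. Large blocks make coarse decisions with few possible outcomes. Finer decisions are made on geometrically smaller blocks.

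**Proposition 6.** Let $v\ge\max(1,\operatorname{VC}(H))$ be an integer. There is a proper $(\alpha,e^{-v})$-accurate agnostic learner using $O(v/\alpha^2)$ examples with the following property. For every $D$, every adversary and every $t\ge1$, with probability at least $1-e^{-t}$,
$$|\Delta_S(q)|\lesssim\sqrt{v(v+t)}\,/\alpha .$$

*Proof.* Let $\ell=\lfloor\log_{16}(1/\alpha)\rfloor\ge1$. For a large constant $C$, split the sample into blocks $B_1,\dots,B_\ell$ and $U_1,\dots,U_{\ell-1}$ of sizes
$$|B_j|=\lceil Cvj2^{-j}/\alpha^2\rceil,\qquad|U_j|=\lceil Cvj8^j\rceil .$$
Then $\sum_j|B_j|\lesssim v/\alpha^2$ and $\sum_j|U_j|\lesssim v16^\ell\le v/\alpha$.

Set $H_0=H$. For $j=1,\dots,\ell$, let $h_j$ be the first ERM over $H_{j-1}$ on $B_j$. For $j<\ell$, set
$$H_j=\{h\in H_{j-1}:h|_{U_j}=h_j|_{U_j}\}.$$
Output $h_\ell$.

**Accuracy.** As $h,g$ range over $H$, the functions $\mathbf 1[h(x)\ne g(x)]$ and $f_{h,g}=\mathbf 1[h(x)\ne y=g(x)]$ form classes of VC dimension $O(v)$, by (F1). Apply (F3) with $\nu=8^{-j}$ and failure probability $e^{-v-j-1}$. For the first class use the block $U_j$ and $\eta=1/2$. For the second use the block $B_j$ and $\eta=\alpha4^j/16\le1/2$. The block sizes suffice when $C$ is large. So with probability at least $1-e^{-v}$, the following hold for all relevant $j$ and all $h,g\in H$.

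1. If $h|_{U_j}=g|_{U_j}$, then $\Pr_D[h\ne g]\le8^{-j}$.
2. If $\Pr_D[h\ne g]\le8^{1-j}$, then the mean of $f_{h,g}$ on $B_j$ is within $\alpha2^{-j-1}$ of $Df_{h,g}$.

By item 1, item 2 applies to all pairs in $H_{j-1}$; for $j=1$ this is trivial. The difference between the losses of $h$ and $g$ is $f_{h,g}-f_{g,h}$. Hence
$$\operatorname{err}(h_j)\le\inf_{h\in H_{j-1}}\operatorname{err}(h)+\alpha2^{-j}.$$
Since $h_j\in H_j$ for $j<\ell$, these inequalities chain to give $\operatorname{err}(h_\ell)\le\inf_H\operatorname{err}+\alpha$.

**Robust generalization.** The blocks $U_j$ contribute at most $\sum_j|U_j|\lesssim v/\alpha$ to $|\Delta_S(q)|$.

Fix $j$ and condition on all blocks other than $B_j$. This fixes $H_{j-1}$ and leaves $B_j$ i.i.d.

* If $j<\ell$, the final query is a post-processing of the pattern $h_j|_{U_j}$. This pattern takes at most $(e|U_j|/v)^v=e^{O(vj)}$ values.
* If $j=\ell$, the query is a post-processing of a first ERM over a fixed class, and $(2e|B_\ell|/v)^v=e^{O(v\ell)}$.

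In both cases Corollary 4 shows that, with probability at least $1-e^{-t-j}$,
$$|\Delta_{B_j}(q)|\lesssim\sqrt{|B_j|(vj+t)}\lesssim j2^{-j/2}\sqrt{v(v+t)}\,/\alpha .$$
Take a union bound and sum over $j$. ∎

**Proof of the upper bound in Theorem 2.** Let $n$ be at least a sufficiently large constant times the stated expression. Put
$$b=\log(1/\beta),\qquad t=\log(1/\delta),\qquad v=d+\lceil\min(b,t)\rceil+2 .$$
Run Proposition 6 with accuracy $\alpha/4$ on an initial segment of $S$, and call the result $h$. It has excess error at most $\alpha/4$, except with probability $e^{-v}\le\max(\beta,\delta)/4$.

The unused examples are independent of any query $q$ computed from $h$. Apply Hoeffding's inequality to them and Proposition 6 to the initial segment. With probability at least $1-\delta/2$,
$$|\Delta_S(q)|\lesssim\frac{v+\sqrt{vt}}{\alpha}+\sqrt{nt}\lesssim\frac d\alpha+\sqrt{nt}.$$
The second inequality uses $\min(b,t)\le\sqrt{bt}$ and $b,v\lesssim\alpha^2n$. By the choice of $n$, this gives $|\Delta_S(q)|\le\varepsilon n$. If $\beta\ge\delta$, output $h$ and we are done.

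If $\beta<\delta$, output $h$ when $k_S(h)\le\min_Hk_S+\alpha n/2$, and otherwise output an ERM on $S$. By (F3) with $\nu=1/2$, all empirical errors on $S$ are within $\alpha/8$ of the true errors, except with probability $\beta/4$. On that event the output has excess error at most $3\alpha/4$. On the same event, $h$ is replaced only if its excess error exceeds $\alpha/4$. So a replacement has probability at most $\beta/4+\delta/4\le\delta/2$, and the learner is $(\varepsilon,\delta)$-RG. ∎

## 6. Lower bounds

Throughout this section, $M$ uses $n$ examples, is $(\alpha,\beta)$-accurate, and is $(\varepsilon,\delta)$-RG against Boolean queries. These guarantees hold for each admissible $D$, so they also hold when $D$ is drawn from a prior and revealed to the adversary.

**Lemma 7.** (a) We have $n\ge\log(1/(4\delta))/(65\varepsilon^2)$. In particular $\sqrt n\le5\varepsilon n$.

(b) If $D$ has finite support, every $[0,1]$-valued adversary has $|\Delta_S(q)|\le26\varepsilon n$ with probability at least $0.98$.

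*Proof.* (a) Take a fixed Boolean query and two distributions under which its means are $1/2\pm2\varepsilon$. By RG, its empirical mean distinguishes them with both error probabilities at most $\delta$. The KL divergence between the two Bernoulli laws is at most $65\varepsilon^2$. The Bretagnolle–Huber inequality therefore gives $2\delta\ge\frac12e^{-65\varepsilon^2n}$.

(b) Round $q$ to a Boolean query $Q$, independently and without bias at each support point. If $N_z$ is the multiplicity of $z$ in $S$, then
$$\mathbb E\big(\Delta_S(Q)-\Delta_S(q)\big)^2\le\tfrac14\sum_z\mathbb E\big(N_z-nD(z)\big)^2\le n/4 .$$
By Chebyshev's inequality and RG for $Q$, we have $|\Delta_S(q)|\le\varepsilon n+5\sqrt n$ with probability at least $0.98$. Now use (a). ∎

Sections 6.1 and 6.3 adapt fingerprinting with conjugate priors [BUV14, SU17]. A lower bound on the expected deviation would not suffice, because $\delta$ may be much larger than $\varepsilon$. We use concentration under the posterior instead.

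### 6.1 The lower bound in Theorem 2

By (F4) and Lemma 7(a), it remains to prove $\varepsilon n\gtrsim d/\alpha$.

Let $x$ be uniform on a shattered set $\{x_1,\dots,x_d\}$, and let $\Pr[y=1\mid x_j]=\theta_j$. Draw the $\theta_j$ independently from $\operatorname{Beta}(a,a)$, where $a=(100\alpha)^{-2}\ge1$.

The density of $\theta_j$ is at most $2\Gamma(a+\frac12)/(\sqrt\pi\,\Gamma(a))\le2\sqrt{a/\pi}$. So $\Pr[|\theta_j-\frac12|<4\alpha]\le0.1$. By Markov's inequality, $\sum_j|\theta_j-\frac12|\ge2\alpha d$ with probability at least $0.8$.

Let $h$ be the output, proper or not, and put $s_j=2h(x_j)-1$. Its excess error is $\frac1d\sum_j\big(|\theta_j-\frac12|-s_j(\theta_j-\frac12)\big)$. Hence, with probability at least $0.79$,
$$\sum_js_j(\theta_j-\tfrac12)\ge\alpha d.\tag{5}$$

Let $N_j$ count the examples at $x_j$, and let $N_j^+$ count those labelled $1$. The query $q(x_j,y)=\frac12\big(1+s_j(y-\theta_j)\big)$ has mean $\frac12$, and
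$$2\Delta_S(q)=2a\sum_js_j(\theta_j-\tfrac12)+\sum_js_j\xi_j,\qquad\xi_j=N_j^++a-(N_j+2a)\theta_j .$$
Given $S$ and $h$, the $\theta_j$ are independent with laws $\operatorname{Beta}(N_j^++a,\,N_j-N_j^++a)$. So the $\xi_j$ are conditionally independent and centered, with variances at most $(N_j+2a)/4$. Thus $|\sum_js_j\xi_j|\le5\sqrt{n+2ad}$ with probability at least $0.99$.

With positive probability this event, (5) and the event of Lemma 7(b) all hold. Therefore
$$\frac{d}{5000\,\alpha}=2a\alpha d\le52\varepsilon n+5\sqrt{n+2ad}.$$
By (F4), $ad\lesssim n$. So the right side is $O(\varepsilon n)$ by Lemma 7(a). This completes the proof of Theorem 2. ∎

### 6.2 Realizable learning needs $\Omega(d/\varepsilon)$ examples

We use Ramsey homogenization, as in [ALMM19].

**Proposition 8.** For some class of VC dimension $d$, every proper realizable learner $M$ as above has $\varepsilon n\ge d/4$.

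*Proof.* On $[d]\times\mathbb N$, take the hypotheses $h_t(j,x)=\mathbf 1[x\le t_j]$ for $t\in\mathbb N^d$. Call $j$ the *row* and $x$ the *position*. Put $\eta=1/(100d(n+1))$.

A *type* specifies the rows and labels of $n$ examples, one further row $j$, and a strict ordering of the $n$ sample positions together with one extra position $x$. A type and an $(n+1)$-element set $E\subset\mathbb N$ determine a sample and a value of $x$. They therefore determine the probability that the learner's output on this sample has $t_j\ge x$.

Colour $E$ by the list, over all types, of these probabilities rounded down to multiples of $\eta$. There are finitely many colours. By Ramsey's theorem there is an infinite set $Y$ all of whose $(n+1)$-subsets have the same colour.

Let $m=100n^2$, and choose subsets $Y_1<\dots<Y_d$ of $Y$, each of size $2m$. Let $D$ be uniform on $\bigcup_j\{j\}\times Y_j$, with label $1$ exactly on the lower half of each $Y_j$. This distribution is realizable. With probability at least $0.99$ the sampled positions are distinct. Fix such a sample.

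The sampled positions split the unsampled elements of $Y_j$ into at most $n+1$ runs. If $x$ and $x'$ are the least and greatest elements of a run, homogeneity gives $\Pr[x\le t_j<x']\le\eta$. So with probability at least $0.99$, none of these events occurs, for any row or run.

If also $\operatorname{err}(h_t)\le\alpha$, then $h_t$ is nonconstant on $\{j\}\times Y_j$ for at least $d/2$ rows $j$. In each such row, let $y\le t_j<y'$ be adjacent elements of $Y_j$. They do not lie in a common run, so one of them was sampled.

The adversary outputs the indicator $q$ of all these points $(j,y)$ and $(j,y')$. Then $Dq\le1/m$. With probability at least $0.97>\delta$, we get $\Delta_S(q)\ge d/2-n/m\ge d/4$. ∎

### 6.3 The ratio of logarithms is necessary

**Proposition 9.** Let $\varepsilon\le\alpha$, $\lambda=\log(2+\alpha/\varepsilon)$ and $\rho=\log(1/\alpha)/\lambda$. Suppose $\rho\ge200$. For some class of VC dimension $d$, every proper realizable learner $M$ as above has $\varepsilon n\gtrsim d\rho$.

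*Proof.* We may assume $n\le d\rho/\varepsilon$. Since $\lambda\ge1$, we have $\alpha\le e^{-200}$. Put
$$k=\lfloor1/(8\alpha)\rfloor,\qquad a=\lfloor\rho/100\rfloor\ge\rho/200,\qquad A=(k-1)a .$$
On $[d]\times[k]$, take the hypotheses $h_u(j,i)=\mathbf 1[i=u_j]$ for $u\in[k]^d$. Classes of this kind are standard in lower bounds for proper learning; see [BHMZ20].

Independently for each row $j$, draw $v_j$ uniformly from $[k]$, set $p_{j,v_j}=0$, and draw $(p_{j,i})_{i\ne v_j}$ from $\operatorname{Dirichlet}(a,\dots,a)$. Let $D$ give the cell $(j,i)$ mass $p_{j,i}/d$ and label $0$. Then $h_v$ has error zero.

Let $h_u$ be the learner's output. Let $N_{j,i}$ be the cell counts and $N_j$ the row counts.

**Step 1: the learner rarely finds $v_j$.** By Markov's inequality, $N_j\le100\rho/\varepsilon$ with probability at least $0.99$. Condition on $v_j$ and on such a value $N_j=m$. By the Pólya urn formula, a given cell of row $j$ other than $v_j$ is unsampled with probability
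$$\pi=\prod_{r=0}^{m-1}\Big(1-\frac a{A+r}\Big)=\prod_{s=1}^a\frac{A-s}{A+m-s}\ge\Big(1+\frac m{A-a}\Big)^{-a}.$$
Since $k-2\ge1/(16\alpha)$, we have $m/(A-a)\le320000\,\alpha/\varepsilon$. Hence $\pi\ge e^{-14\lambda a}\ge\sqrt\alpha$.

Two given such cells are both unsampled with probability $\prod_{r<m}\big(1-\frac{2a}{A+r}\big)\le\pi^2$. So the number of unsampled cells other than $v_j$ has variance at most its mean. That mean is at least $(k-1)\sqrt\alpha\ge400$. By Chebyshev's inequality, the number is at least $100$ with probability at least $0.99$.

Given $S$ and $u$, symmetry shows that $v_j$ is uniform on the unsampled cells of row $j$. Thus $\Pr[u_j=v_j]\le0.03$. By Markov's inequality, with probability at least $0.94$,
$$\#\{j:u_j\ne v_j\}\ge d/2.\tag{6}$$

**Step 2: the chosen cells are undersampled.** The query $q(j,i)=\frac12\big(1+p_{j,u_j}-\mathbf 1[i=u_j]\big)$ has mean $\frac12$. It satisfies
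$$2\Delta_S(q)=a\,\#\{j:u_j\ne v_j\}-A\sum_jp_{j,u_j}+\sum_j\xi_j,$$
where
$$\xi_j=(A+N_j)\,p_{j,u_j}-N_{j,u_j}-a\,\mathbf 1[u_j\ne v_j].$$

Condition on $S$, $u$ and $v$. The rows of $p$ remain independent. If $u_j=v_j$, then $\xi_j=0$. Otherwise $p_{j,u_j}$ has a Beta law with first parameter $a+N_{j,u_j}$ and parameter sum $A+N_j$. So $\xi_j$ is centered, with variance at most $a+N_{j,u_j}$. Hence $|\sum_j\xi_j|\le10\sqrt{ad+n}$ with probability at least $0.99$.

By accuracy, $A\sum_jp_{j,u_j}=Ad\operatorname{err}(h_u)\le ad/8$ with probability at least $0.99$.

With positive probability these two events, (6) and the event of Lemma 7(b) all hold. Using $10\sqrt{ad}\le ad/8+200$, we obtain
$$52\varepsilon n\ge\frac{3ad}8-10\sqrt{ad+n}\ge\frac{ad}4-210\sqrt n .$$
Lemma 7(a) now gives $\varepsilon n\gtrsim ad\gtrsim d\rho$. ∎

**Proof of the lower bound in Theorem 1.** Since we take a supremum over classes, it suffices to prove each of the three terms separately. The first is (F4), and the third is Lemma 7(a).

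If $\varepsilon>\alpha$, the middle term is at most a constant times the first. If $\varepsilon\le\alpha$, then $\log(1/\varepsilon)\le\lambda+\log(1/\alpha)$, so the middle term is at most $(1+\rho)d/\varepsilon$. Apply Proposition 8 when $\rho<200$ and Proposition 9 otherwise. ∎

## 7. Composition and scope

Consider $k$ adaptively chosen learning tasks, each of VC dimension at most $d$. Run each on its own block of data with an $(\varepsilon,\delta/k)$-accurate, $(\varepsilon,\delta/k)$-RG learner. Given all other blocks and coins, a query computed from the whole transcript is a post-processing of the output for the remaining block. By a union bound, the transcript is $(\varepsilon,\delta)$-RG. The total sample size is
$$O\Big(\frac{kd\log(1/\varepsilon)}{\varepsilon}+\frac{k\log(k/\delta)}{\varepsilon^2}\Big)\quad\text{(realizable)},\qquad O\Big(\frac{k(d+\log(k/\delta))}{\varepsilon^2}\Big)\quad\text{(agnostic)}.$$
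Both improve on the bound that the composition theorem of [CLNRW16] gives for general VC classes.

Our results are information-theoretic. The learners need not be efficient, and they need not be exact ERMs. Like [CLNRW16], Theorem 1 concerns proper learning; we do not determine whether improper learners can avoid its logarithmic factors.
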